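# A critical interaction radius for surface coarsening in a nonlocal system

Claude

*Autonomous unpublished manuscript*

**Abstract.** The steady states and coarsening instability of a nonlocal equation for a solid film surface in an electric field are analyzed. For strongly anisotropic adatom mobility there is an exact critical radius of the long-range interaction, $R_c\approx0.204$ times the most dangerous wavelength. For $R\le R_c$ we prove that the steady-state amplitude strictly decreases with $R$, diverges like $1/R$ as $R\to0$, and that the steady states of every wavelength are unstable. Immediately above $R_c$, infinitely many bands of wavelengths are nonlinearly stable in arbitrarily large domains. Coarsening can therefore be interrupted, although the amplitude increases with the wavelength.

PACS: 68.55.J, 81.15.Aa, 81.16.Dn

---

Long-range interactions shape the patterns in convection [1], block copolymers [2] and competing populations [3]. In one dimension the fate of a pattern often depends on the tails of its kinks [4]. Monotone tails lead to logarithmic coarsening [5], whereas oscillatory tails can lock the kinks in place [6]. Sandstede and Scheel [7] related the tails of a stable pulse rigorously to the stability of long-period wave trains.

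In materials science, Kassner and Misbah [8] derived nonlocal amplitude equations for strained solids, and Barakat *et al.* [9] found wavelength selection in a model of faceting under electromigration. Khenner [10] introduced an electromigration equation with a finite interaction radius $R$. His computations showed that the steady-state amplitude and the coarsening rate grow as $R$ decreases. Since the computed amplitude increases with the wavelength, he inferred from the criterion of Ref. [11] that coarsening is uninterrupted. The stability of these steady states in large domains was not analyzed, and we know of no later analysis.

In this note we prove amplitude and growth-rate laws for that equation and find the radius at which the inference fails. The equation is

$$h_t=-Bh_{xxxx}+A\Big\{M'(0)-H_R[h_x]-\tfrac32M'(0)\big(H_R[h_x]\big)^2\Big\}h_{xx},\tag{1}$$

$$H_R[f](x)=\frac1\pi\,\mathrm{p.v.}\!\int_{|x-y|<R}\frac{f(y)}{x-y}\,dy .$$

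Here $A,B>0$, $M'(0)<0$ measures the anisotropy of the mobility, and we take the interaction window centered at the observation point.

Measure $x$ and $R$ in units of $\xi=\sqrt{B/(A|M'(0)|)}$, $h$ in units of $\sqrt{2/3}\,\xi$, and $t$ in units of $\xi^4/B$. The most dangerous wavelength is then $\lambda_{max}=2\sqrt2\pi$. Put $v=-(2R/\pi)h_{xx}$. Integration by parts gives $H_R[h_x]=Jv\equiv w$, where

$$J=\frac1R\int_0^RS_r\,dr,\qquad S_rf(x)=\frac1{2r}\int_{x-r}^{x+r}f(y)\,dy .\tag{2}$$

The kernel $J(y)=\ln(R/|y|)/2R$, $|y|<R$, has unit mass and second moment $R^2/9$. Equation (1) becomes $h_t=-\pi F(v)/2R$, so that

$$v_t=\partial_x^2F(v),\qquad F(v)=-v_{xx}+(w^2-bw-1)v,\qquad b=\frac{\sqrt{2/3}}{|M'(0)|}.\tag{3}$$

We work in the strong-anisotropy limit $b=0$ and restore $b$ in the last step. The linearization of $F$ is

$$\mathcal L=\mathcal L_\infty-P,\qquad \mathcal L_\infty=-\partial_x^2+2J,\qquad P=1-w^2+2(1-q)J,\qquad q=vw.$$

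Write $\tilde f(z)=\int f(x)e^{zx}dx$. Then $\tilde J(z)=\mathrm{Shi}(Rz)/Rz$ and $0<\tilde J(ik)\le1$. The symbol of $\mathcal L_\infty$ is

$$\Delta(z)=2\tilde J(z)-z^2=z^2\big[2R^2g(R^2z^2)-1\big],\qquad g(u)=\sum_{n\ge0}\frac{u^{n-1}}{(2n+1)(2n+1)!}.$$

The function $g$ is strictly convex for $u>0$, with its minimum at $u_c\approx18.09$. Define

$$R_c^2=\frac1{2g(u_c)}=\max_{z>0}\frac{z^3}{2\,\mathrm{Shi}\,z},\qquad R_c\approx1.812\approx0.204\,\lambda_{max}.\tag{4}$$

The proofs use only $R_c^2<3.3$. To check this, let $g_5$ be the sum of the first five terms. It is convex, $g_5(18)>0.152$ and $-0.0002<g_5'(18)<0<g_5'(19)$. Hence $g>0.1518>1/6.6$.

The symbol $\Delta$ has real zeros exactly when $R\le R_c$. The smallest positive zero $\nu(R)$ increases strictly from $\sqrt2$ at $R=0$ to $\nu_c\approx2.35$ at $R_c$, where it becomes double. For these radii, differentiation verifies the factorization

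$$\mathcal L_\infty=(\nu^2-\partial_x^2)(1-Q),\qquad Q(x)=\frac1\nu\int_{|y|>|x|}J(y)\sinh\nu(|y|-|x|)\,dy .$$

The kernel $Q$ is a positive mixture of the $S_r$ with $r\le R$, and its mass is $1-2/\nu^2<1$. Therefore

$$\Gamma\equiv\mathcal L_\infty^{-1}=G\sum_{n\ge0}Q^n,\qquad G=(\nu^2-\partial_x^2)^{-1},\tag{5}$$

has a positive kernel of mass $1/2$. This use of a real characteristic root to obtain a monotone iteration comes from the theory of nonlocal Fisher–KPP fronts [12,13].

Since $Q\ge0$ and $\tilde Q(\nu)\le1$, the only zeros of $\Delta$ with $|\mathrm{Re}\,z|\le\nu$ are $\pm\nu$. Every vertical strip contains finitely many zeros. By Rouché's theorem, for $R$ slightly above $R_c$ a fixed strip $|\mathrm{Re}\,z|\le\nu_c+\delta$ contains just four zeros, which we write as $\pm\nu\pm i\omega$. Expanding $g$ at $u_c$ gives

$$\omega\simeq\left[\frac{R-R_c}{2u_cg''(u_c)R_c^5}\right]^{1/2}\approx1.80\sqrt{R-R_c}.\tag{6}$$

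We begin with the steady states of wavelength $\lambda=2\ell$. Let $X_\ell$ be the odd functions with $v(x+\ell)=-v(x)$, and let $X_\infty$ be the bounded odd functions. Inequalities between such functions refer to $0<x<\ell$. The height amplitude is $a=(\pi/2R)\int_0^{\ell/2}xv\,dx$. For $\ell>\pi$, let $v_0\in X_\ell$ be the positive solution of $v_0''+v_0-v_0^3=0$. It is an elliptic sine, and equals $\tanh(x/\sqrt2)$ for $\ell=\infty$.

**(I)** *Let $b=0$, $0<R\le R_c$ and $\pi<\ell\le\infty$. There is exactly one solution of $F(v)=0$ in $X_\ell$ with $0<v\le1$. For finite $\ell$, the amplitude $a$ strictly decreases with $R$, the product $Ra$ is nondecreasing, and*

$$\frac{\pi}{2R}\int_0^{\ell/2}xv_0\,dx\le a\le\frac{\pi\lambda^2}{64R}.$$

To prove this, note that $S_r$ preserves positivity in $X_\ell$ for $r\le\ell$, because the part of the window outside $(0,\ell)$ cancels its mirror image. Thus $J$ and $Q$ preserve positivity. By Eq. (5) and the maximum principle, $\Gamma$ maps a nonzero nonnegative function to a positive one with nonzero slopes at the finite endpoints.

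The equation $F(v)=0$ reads $v=\mathcal Tv\equiv\Gamma[2w+(1-w^2)v]$. For $|v|,|w|\le1$ the bracket is nondecreasing in both arguments and is bounded by $2$. So $\mathcal T$ preserves order and the bounds $0\le v\le1$. Also $\mathcal Tv-v=-\Gamma F(v)$. The iterates of any subsolution, meaning $F(v)\le0$, therefore increase to a solution.

If $v$ is concave on $(0,\ell)$, then $\partial_r[v(x+r)+v(x-r)]=2rS_rv''\le0$. Hence $Jv\le v$, and $Jv$ is nonincreasing in $R$. In particular $v_0$ is a subsolution, which gives a solution $v\ge v_0$. Every solution with $0<v\le1$ is concave and satisfies $v<1$. For $\ell=\infty$ it tends to $1$.

Given two solutions, let $\tau\in(0,1]$ be the largest number with $v_1\ge\tau v_2$. If $\tau<1$, then

$$v_1\ge\mathcal T(\tau v_2)=\tau v_2+\tau(1-\tau^2)\Gamma(v_2w_2^2),$$

so $\tau$ can be increased. Thus $\tau=1$, and uniqueness follows by symmetry.

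Finally, let $R<R'\le R_c$. By concavity $v_R$ is a subsolution for $R'$, so $v_R\le v_{R'}$. By Eq. (2), $RJv$ strictly increases with $R$ for positive $v$. Hence $(R/R')v_{R'}$ is a strict subsolution for $R$, and $v_R/R>v_{R'}/R'$. This proves (I).

Next we turn to coarsening. Perturbations $e^{\sigma t}f(x)$ of a steady state satisfy

$$\sigma f=\partial_x^2\mathcal Lf,\qquad f(x+\ell)=e^{i\theta}f(x).\tag{7}$$

On a periodic domain of length $N\lambda$, the phase $\theta$ is a multiple of $\pi/N$ and $f$ has zero mean.

**(II)** *Let $b=0$ and $0<R\le R_c$. Every periodic state in (I) is linearly unstable for all sufficiently large $N$. For fixed $R<R_c$ and $\ell\to\infty$, the period-doubling mode $\theta=\pi/2$ grows at the rate $\sigma\simeq C_R\,\ell^{-1}e^{-\nu(R)\ell}$ with $C_R>0$. All unstable eigenvalues are $O(e^{-\nu(R)\ell})$.*

**(III)** *There are constants $R_1>R_c$ and $C$ such that, for $b=0$ and $R_c<R<R_1$, there is a branch of steady states $v\in X_\ell$, $\ell\ge C$, with $da/d\ell>0$. They are linearly unstable if $\sin\omega\ell>C\omega$, and nonlinearly stable if*

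$$\sin\omega\ell<-C\omega.\tag{8}$$

*Stability means that, for every $N$, any zero-mean $N\lambda$-periodic solution of Eq. (3) starting close enough in $H^2$ stays close and converges exponentially to a translate of $v$. Each stable state persists and remains stable for $|b|<b_0(R,\ell)$, where $b_0>0$ does not depend on $N$.*

The first assertion of (II) follows from a positivity property of Bloch waves. All operators in Eq. (7) preserve the real space of functions with $f(-x)=\overline{f(x)}$. For $0<\theta\le\pi$, write such a function on $[0,\ell/2]$ as $f=\alpha+\beta e^{i\theta/2}$ with real $\alpha,\beta$, and order the pairs $(\alpha,\beta)$ componentwise. Put $p=\cos(\theta/2)$. The odd function $Y=\mathrm{Im}f/\sin(\theta/2)$ satisfies, for $0\le x\le\ell/2$,

$$Y(x)=\beta,\qquad Y(\ell-x)=\beta+2p\alpha,\qquad Y(\ell+x)=(4p^2-1)\beta+2p\alpha .$$

The $\beta$ component of $S_rf$ is $(2r)^{-1}\int_{|x-r|}^{x+r}Y$. For $\alpha,\beta\ge0$ and $r\le\ell$ it is at least its value at $p=0$, which is nonnegative because then $Y\in X_\ell$. The shift $f\mapsto e^{i\theta/2}f(x-\ell/2)$ interchanges and reflects the components, so the same holds for $\alpha$.

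As operators on pairs, therefore, $(S_r)_\theta\ge(S_r)_\pi\ge0$. This property passes to $J$, $Q$ and $P$. It also passes to $G$, which is the strong limit as $r\to0$ of $[\nu^2+6r^{-2}(1-S_r)]^{-1}$, a power series in $S_r$ with positive coefficients. Thus the compact operator $K=\Gamma P$ satisfies $K_\theta\ge K_\pi\ge0$.

Translation invariance gives $K_\pi(v',0)=(v',0)$, where $v'>0$ on $[0,\ell/2)$. Consequently

$$K_\theta(v',0)\ge G_\theta\big(\nu^2v'-v''',0\big)=\big(v'+C_1\sinh\nu(\ell/2-x),\;C_2\sinh\nu x\big).$$

The boundary conditions for $G_\theta$ are $\beta=\alpha'+p\beta'=0$ at $0$ and $\alpha=\beta'+p\alpha'=0$ at $\ell/2$. For $\theta<\pi$ they give $C_2>0$ and

$$C_1=\frac{p^2|v''(\ell/2)|}{\nu[\cosh^2(\nu\ell/2)-p^2]}>0 .$$

Hence $K_\theta(v',0)\ge(1+\delta')(v',0)$ for some $\delta'>0$, and the spectral radius of $K_\theta$ exceeds $1$.

At $\theta=\pi$ the two components decouple, and each block is strongly positive in $C^1$. By the Krein–Rutman theorem [14], the spectral radius of such a block is a simple, strictly dominant eigenvalue, and no other eigenvalue has a positive eigenfunction. It equals $1$ in the $\alpha$ block. It is less than $1$ in the $\beta$ block, because $Kv=v-2\Gamma(vw^2)$. So for $\theta$ slightly below $\pi$, $K_\theta$ has one simple eigenvalue above $1$, and all others lie inside the unit circle.

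Put $D=-\partial_x^2$. The Leray–Schauder index [14] of $1-(\mathcal L_\infty+\sigma D^{-1})^{-1}P$ is then $-1$ at $\sigma=0$ and $+1$ for large $\sigma$. This operator must have a kernel for some $\sigma>0$, which solves Eq. (7). Taking $\theta=\pi-\pi/N$ proves the instability.

The remaining assertions concern long wavelengths and are proved in six steps. The main difficulty is that $\mathcal L$ is not self-adjoint and $R$ is not small, so oscillatory instabilities of the kinks themselves must be excluded.

*(i) Estimates for one kink.* Let $R\le R_c$, let $\phi$ be the solution in (I) with $\ell=\infty$, and let $\mathcal L_\phi$, $P_\phi$ be the corresponding operators. For $x>0$ we have $\phi'^2=2\int_x^\infty(1-w^2)\phi\phi'\le1$, so

$$\tanh(x/\sqrt2)\le\phi\le\min(x,1).\tag{9}$$

From $R^2<3.3$ and the power series, $m\equiv\tilde J(\sqrt2)<1.449<\sqrt6-1$ and $\tilde J(2/\sqrt3)<1.3$. Jensen's inequality gives

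$$w\ge\int\frac{J(y)\sinh\sqrt2x}{\cosh\sqrt2x+\cosh\sqrt2y}\,dy\ge\frac{\sinh\sqrt2x}{\cosh\sqrt2x+m}\ge\tanh\frac x{\sqrt3}.$$

For the last inequality, the inverse hyperbolic tangent of the preceding fraction has derivative

$$\frac{\sqrt2\,(1+m\cosh\sqrt2x)}{1+m^2+2m\cosh\sqrt2x}\ge\frac{\sqrt2}{1+m}>\frac1{\sqrt3}.$$

With $s=\mathrm{sech}^2(x/\sqrt3)$, it follows that $w^2\ge1-s$ and $1-s\le q\le1$. The addition formula gives $s(x+y)+s(x-y)\le2s(x)\cosh(2y/\sqrt3)$, so $Js\le1.3s$.

Inner products and norms below are those of $L^2$, conjugate-linear in the first argument. Symmetrization gives

$$2\,\mathrm{Re}\langle f,qJf\rangle=\int(q+Jq)|f|^2-\iint J(x-y)\frac{q(x)+q(y)}2|f(x)-f(y)|^2 .$$

The double integral is at most $(R^2/9)\|f'\|^2$. Therefore

$$\mathrm{Re}\langle f,\mathcal L_\phi f\rangle\ge\int\Big[\tfrac35|f'|^2+(2-3.3s)|f|^2\Big]dx .$$

In the variable $y=x/\sqrt3$ the operator on the right is $\frac15(-\partial_y^2+10-16.5\,\mathrm{sech}^2y)$. The operator $-\partial_y^2-l(l+1)\mathrm{sech}^2y$ has bound states of energy $-(l-j)^2$ and parity $(-1)^j$ for $0\le j<l$, with ground state $\mathrm{sech}^ly$ [15].

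For odd $f$, comparison with $l=3.6$ gives the lower bound $0.648\|f\|^2$. For even $f$, comparison with $l=4$ gives the two lowest levels $-6/5$ and $6/5$. The squared normalized overlap of $\chi=\mathrm{sech}\,y$ with $\mathrm{sech}^4y$ is $315\pi^2/4096>0.759$. Even functions orthogonal to $\chi$ thus have the lower bound $\frac65(2\cdot0.759-1)\|f\|^2>0.62\|f\|^2$. Since $q$ and $J$ both lie between $0$ and $1$, we also have $\|[q,J]\|=\|[q-\frac12,J-\frac12]\|\le\frac12$. In summary,

$$\mathrm{Re}\langle f,\mathcal L_\phi f\rangle\ge0.62\|f\|^2,\qquad|\mathrm{Im}\langle f,\mathcal L_\phi f\rangle|\le0.5\|f\|^2\qquad(f\perp\chi).\tag{10}$$

Hence the kernel of $\mathcal L_\phi$ is spanned by $\rho=\phi'/2>0$. As $\Gamma P_\phi$ is compact, the adjoint also has a single null vector $\psi$. We have $|\psi|\le\Gamma P_\phi^*|\psi|$, and pairing with $P_\phi\rho>0$ shows that equality holds. So $\psi$ can be taken positive and even, with $\int\psi=\int\rho=1$.

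Shifting the Fourier contour shows that $\Gamma(x)$ decays exponentially at every rate below $\nu$. The coefficients of $P_\phi$ are $O(\int_{|x|-R}^\infty|\rho|)$. Starting from Eq. (9) and iterating $\rho=\Gamma P_\phi\rho$ and $\psi=\Gamma P_\phi^*\psi$, we find that $\rho$ and $\psi$ decay at every rate below $\nu$. Then $P_\phi\rho$ and $P_\phi^*\psi$ decay at every rate below $2\nu$.

We also need $\psi$ to be close to $\rho$ in a weak sense. Since $y\,\mathrm{sech}\,y\le2/3$,

$$\mathcal L_\phi x^2\ge-2+(2-3s)x^2\ge2x^2-6 .$$

Pairing with $\psi$ gives $\int x^2\psi\le3$. Put $\Theta=\int_{-\infty}^x(\psi-\rho)$ and $\Psi=\int_{-x}^x\psi$. By convexity, $(\phi-\Psi)^2\le(1-\phi)^2+(1-\Psi)\phi^2$ for $x>0$. Equation (9) gives $\int_0^x\phi^2\le3x^2/8$. Thus

$$\|\Theta\|^2=\frac12\int_0^\infty(\phi-\Psi)^2\le\frac12\Big[\sqrt2\,(2\ln2-1)+\frac98\Big]<0.836 .$$

Moreover $\|\chi'\|^2=2/(3\sqrt3)$ and $\langle\chi,\rho\rangle=-\int_0^\infty\chi'\phi\ge\pi/4$. Hence

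$$\|\chi'\|\,\|\Theta\|<0.73\,\langle\chi,\rho\rangle.\tag{11}$$

From now on $\chi$ is cut off smoothly and evenly, so far out that Eqs. (10) and (11) still hold.

*(ii) Continuation beyond $R_c$.* At $R_c$, the operator $\mathcal L_\phi=\mathcal L_\infty(1-\Gamma P_\phi)$ is Fredholm of index zero from odd $H^2$ to odd $L^2$ functions, both with weight $\cosh x$. It is injective by Eq. (10). The implicit function theorem therefore continues $\phi$ to $R$ slightly above $R_c$. The null vectors $\rho,\psi$ vary continuously, and the decay argument holds uniformly. By taking $R_1$ close to $R_c$, we retain Eqs. (10) and (11) with arbitrarily small loss. All estimates below hold for fixed $R\le R_c$, and uniformly for $R_c\le R<R_1$.

*(iii) Periodic states.* Norms now refer to the cell $I=[-\ell/2,\ell/2]$. If $\ell$ is large and $v\in X_\ell$ is uniformly close to $\phi$ on $I$, then for every $\theta$ and every Bloch function $f\perp\chi$,

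$$\mathrm{Re}\langle f,\mathcal Lf\rangle\ge0.6\|f\|^2,\qquad|\mathrm{Im}\langle f,\mathcal Lf\rangle|\le0.51\|f\|^2.\tag{12}$$

The second bound is the commutator estimate again. For the first, take an $\ell$-periodic partition $\eta_1^2+\eta_2^2=1$ with slopes $O(1/\ell)$, where $\eta_1=1$ for $|x|\le\ell/6$ and $\eta_1=0$ for $\ell/3\le|x|\le\ell/2$. Splitting the form between $\eta_1f$ and $\eta_2f$ costs $O(1/\ell)\|f\|^2$. Equation (10) applies to $\eta_1f$. On $\eta_2f$ the operator is close to $\mathcal L_\infty$, whose symbol is at least $2+(1-R^2/9)k^2$.

Put $\epsilon=e^{-3\nu\ell/4}$. Since all decay rates below $\nu$ are available, powers of $\ell$ can be absorbed in the $O(\epsilon)$ and $O(\epsilon^2)$ bounds below. Define $\Phi\in X_\ell$ by $\Phi'=\sum_j(-1)^j\phi'(x-j\ell)$. Between $0$ and $\ell/2$,

$$\Phi=1+[\phi(x)-1]+[\phi(\ell-x)-1]+O(\epsilon).$$

Each kink solves $F=0$, so only products of the two brackets and the remainder contribute to $F(\Phi)$. Thus $F(\Phi)=O(\epsilon)$. Odd functions are orthogonal to $\chi$, so Eq. (12) bounds $\mathcal L^{-1}$ on $X_\ell$ uniformly. The contraction principle gives a steady state $v=\Phi+O(\epsilon)$ in $H^2$.

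Integrating Eq. (12) along the segment joining two solutions shows that no other solution in $X_\ell$ is uniformly close to $\phi$. For $R\le R_c$, the states in (I) tend locally to $\phi$ by compactness and uniqueness. The convergence is uniform on $I$ because they are monotone there and bounded by $1$. The two constructions therefore agree.

The derivative $\dot v$ with respect to $\ell$ at fixed $x/\ell$ solves $\ell\mathcal L\dot v=-2v''+2q(S_R-J)v$. The right side is bounded in $L^2$, so $\|\dot v\|=O(1/\ell)$. It follows that

$$a=\frac{\pi\ell^2}{16R}+O(1),\qquad\frac{da}{d\ell}=\frac{\pi\ell}{8R}+O(\sqrt\ell)>0 .$$

*(iv) Interaction of the kinks.* Let $\rho_j,\psi_j,P_j$ be the translates of $\rho,\psi,P_\phi$ by $j\ell$. The cross-term estimate just used shows that the coefficients of $P-\sum_jP_j$ are $O(\epsilon)$. Since $\mathcal L\rho_j=(P_j-P)\rho_j$, the sums $\rho^0_\theta=\sum e^{ij\theta}\rho_j$ and $\psi^0_\theta=\sum e^{ij\theta}\psi_j$ satisfy $\mathcal L\rho^0_\theta=O(\epsilon)$ and $\mathcal L^*\psi^0_\theta=O(\epsilon)$.

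By Eq. (12) and the Lax–Milgram lemma, unique $O(\epsilon)$ corrections orthogonal to $\chi$ produce functions $\rho_\theta,\psi_\theta$ for which $\mathcal L\rho_\theta$ and $\mathcal L^*\psi_\theta$ are multiples of $\chi$ on $I$. Then

$$E(\theta)\equiv\langle\psi_\theta,\mathcal L\rho_\theta\rangle=\sum_je^{ij\theta}\int_{\mathbb R}\psi\,(P_j-P)\rho_j\,dx+O(\epsilon^2).$$

The error has the same bound after two derivatives in $\theta$. To see this, conjugate by $e^{i\theta\eta(x)}$, where $\eta(x+\ell)=\eta(x)+1$ and $\eta=0$ on the support of $\chi$. The corrections then solve uniformly coercive problems on a fixed space, with smooth dependence on $\theta$ and sources whose $\theta$ derivatives are $O(\epsilon)$.

The terms with $|j|\ge2$ are $O(\epsilon^{|j|})$. In the terms $j=\pm1$, replace $P_j-P$ by $P_0-P$, which is allowed because $\mathcal L_\phi^*\psi=0$. Each of them equals $-U+O(\epsilon^2)$, where

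$$U=\int_{\mathbb R}\psi P_1\rho_1\,dx=\big(\Gamma*P_\phi^*\psi*P_\phi\rho\big)(\ell).$$

Reflection and conjugation show that $E$ is real and even, so $E'(\pi)=0$. Also $E(\pi)=0$, since $\rho_\pi$ is a multiple of $v'$. These two conditions eliminate the $j=0$ term and give, uniformly in $\theta$,

$$E(\theta)=-4\cos^2(\theta/2)\,\big[U+O(\epsilon^2)\big].\tag{13}$$

Let $W(z)$ be the product of the transforms of $P_\phi\rho$ and $P_\phi^*\psi$. It is analytic and bounded for $|\mathrm{Re}\,z|\le3\nu/2$, and continuous in $R$ near $R_c$. For $R\le R_c$ both functions are positive, so $W(\nu)>0$. Now

$$U=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{W(z)}{\Delta(z)}e^{-z\ell}dz .$$

Moving the contour to the right past the leading zeros gives

$$U\simeq\frac{W(\nu)}{|\Delta'(\nu)|}e^{-\nu\ell}\quad(R<R_c),\qquad U=e^{-\nu\ell}\Big[\gamma\,\frac{\sin\omega\ell}{\omega}+O(1)\Big]\quad(R_c<R<R_1).\tag{14}$$

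For the second formula, write $W/\Delta=W_1(z)/[(z-\nu)^2+\omega^2]$. Then $\mathrm{Im}\,W_1(\nu+i\omega)=O(\omega)$, while $\gamma=\mathrm{Re}\,W_1(\nu+i\omega)$ tends to $2W(\nu_c)/\Delta''(\nu_c)>0$ as $R\to R_c$. With $C$ large, condition (8) therefore implies $E(\theta)>0$ for all $\theta\ne\pi$ modulo $2\pi$.

*(v) The spectrum.* First we find the slow eigenvalue. For $0<|\theta|\le\pi$, the Bloch Green function of $D$ is piecewise linear and equals $d\,[1+O(|x|/\ell)]$, where $d=\ell/[4\sin^2(\theta/2)]$. Hence

$$\langle\psi_\theta,D^{-1}\rho_\theta\rangle=d\,[1+O(1/\ell)],\qquad\|D^{-1}\|\le\ell d.\tag{15}$$

Equation (7) reads $(\mathcal L+\sigma D^{-1})f=0$. For small $|\sigma|\ell d$, Eq. (12) gives $f=\rho_\theta+O(|\sigma|\ell d)$, with correction orthogonal to $\chi$, that solves it up to a multiple of $\chi$. Pairing with $\psi_\theta$ shows that this multiple vanishes when

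$$E+\sigma d\,[1+O(1/\ell)]+O(|\sigma|^2\ell^2d^2)=0 .$$

The left side is analytic in $\sigma$, and $E$ is exponentially small. Rouché's theorem yields a real eigenvalue

$$\sigma(\theta)=\frac{4\sin^2\theta}{\ell}\,\big[U+O(\epsilon^2)\big]\big[1+O(1/\ell)\big].\tag{16}$$

With Eq. (14), this gives the period-doubling rate in (II) and the instability in (III).

Now take any eigenfunction of Eq. (7) with $\sigma\ne0$. Write $\mu=\mathcal Lf$ and $f=c\rho_\theta+f_\perp$ with $f_\perp\perp\chi$. The number $\kappa=\int_I\rho_\theta/\int_I\psi_\theta$ is real by symmetry and tends to $1$. The function $\Theta_\theta=\int_{-\ell/2}^x(\kappa\psi_\theta-\rho_\theta)$ vanishes at both ends of $I$, and $\|\Theta_\theta\|\to\|\Theta\|$ uniformly in $\theta$.

We evaluate $Z=\langle c\kappa\psi_\theta+f_\perp,\mu\rangle$ in two ways. The definitions of $\rho_\theta$ and $\psi_\theta$ remove the cross terms, and integration by parts gives the second form:

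$$Z=\kappa|c|^2E+\langle f_\perp,\mathcal Lf_\perp\rangle=\langle f,\mu\rangle-\bar c\,\langle\Theta_\theta,\mu'\rangle.\tag{17}$$

From $\sigma f=\mu''$ we get $\bar\sigma\langle f,\mu\rangle=-\|\mu'\|^2\ne0$ and $\sigma c\langle\chi,\rho_\theta\rangle=-\langle\chi',\mu'\rangle$. Equation (11) then gives

$$-\bar\sigma Z=(1+\zeta)\|\mu'\|^2,\qquad|\zeta|\le0.75.\tag{18}$$

If $E\ge0$, Eqs. (12) and (17) give $|\arg Z|\le\arctan0.85$. Consequently

$$|\arg(-\sigma)|\le\arctan0.85+\arcsin0.75<89^\circ .$$

Thus **every nonzero eigenvalue is stable** under condition (8).

If instead $E<0$ and $\mathrm{Re}\,\sigma\ge0$, then $\langle f_\perp,\mathcal Lf_\perp\rangle$ and $(1+\zeta)\|\mu'\|^2/\bar\sigma$ make an angle below $179^\circ$, and their sum is $\kappa|c|^2|E|$. Since $c=O(\|\mu'\|/|\sigma|)$, this forces $\sigma=O(|E|)$ and completes (II).

It remains to examine $\sigma=0$ under condition (8). Here $\mu$ is constant, and either $\mu=0$ or $\theta=0$. For zero-mean perturbations both cases give $Z=0$ in Eq. (17), so $f_\perp=0$ and $cE=0$. Only the translation mode $v'$ survives. It has no generalized eigenvector, because $\langle\psi_\pi,D^{-1}\rho_\pi\rangle\ne0$ by Eq. (15).

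We now use the generalized principle of linearized stability ([16], Theorem 2.1 and the remarks following it). If a parabolic equation has a curve of equilibria, zero is a simple eigenvalue, and the remaining spectrum lies in $\mathrm{Re}\,\sigma<0$, then the equilibrium is stable and nearby solutions converge exponentially to a point of the curve. It applies to Eq. (3) on zero-mean periodic functions, since the principal part is $-\partial_x^4$ and the other terms are smooth from $H^2$ to $L^2$. This proves (III) for $b=0$.

*(vi) Finite anisotropy.* Fix a stable pair $(R,\ell)$ and move the origin to a hilltop. By Eq. (17), $\mathcal L$ is invertible on even $\lambda$-periodic functions, and $\mathcal L^{-1}1$ has nonzero mean. For small $b$, the implicit function theorem gives an even zero-mean state $v_b$ with $F(v_b)$ constant. The corresponding surface has a steady shape and at most a uniform vertical drift.

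Consider its Bloch operators $\mathcal A=(\partial_x+ik)^2\mathcal L_{k,b}$ on $\lambda$-periodic functions, with $|k|\le\pi/\lambda$. Away from $k=0$, stability persists by compactness. At $k=b=0$ the zero eigenvalue has algebraic multiplicity two, with eigenvectors $v'$ and $\mathcal L^{-1}1$. The latter has no generalized eigenvector, since the range of $\mathcal A$ has zero mean. Both null vectors persist at $k=0$ for small $b$.

Apply the spectral projection to them to get a smooth basis $e_1,e_2$ for small $k$. Normalize $e_2$ to have mean $1$, and subtract a multiple of it so that $e_1$ has mean $0$. The matrix $\Lambda(k,b)$ of $\mathcal A$ in this basis vanishes at $k=0$. By reflection, its diagonal entries are even in $k$ and its off-diagonal entries are odd. Averaging $\mathcal Ae_1$ shows that $\Lambda_{21}$ contains a factor $k^2$, so $\Lambda_{21}=O(k^3)$.

Hence $\mathrm{tr}\,\Lambda/k^2$ and $\det\Lambda/k^4$ are continuous at $k=b=0$. For $b=0$, Eq. (16) near $\theta=0$ and $\theta=\pi$ shows that both eigenvalues of $\Lambda/k^2$ are negative and bounded away from zero. They therefore stay in the left half-plane for small $k$ and $b$. At $k=0$ the zero-mean constraint leaves only the translation mode. A single $b_0$ thus serves for all $N$, and (III) is proved.

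Results (I) and (II) establish, for $b=0$ and $R\le R_c$, the trends computed in Ref. [10]: a smaller radius gives a larger amplitude and an exponentially faster instability of long-wavelength states. Equating the elapsed time with $1/\sigma$ suggests the coarsening law $\lambda\approx(2/\nu)\ln t$, though this last step is only heuristic. Result (III) shows that the radius in (II) cannot be increased, and that growth of the height amplitude with wavelength does not imply uninterrupted coarsening in Eq. (1). By Eqs. (6) and (8), the first of the stable bands begins at

$$\lambda=\frac{2\pi}{\omega}+O(1)\approx\frac{3.5}{\sqrt{R-R_c}} .$$

A threshold is qualitatively consistent with the abrupt change of the coarsening rate reported in Ref. [10]. We have not estimated $R_1$ or $b_0$, nor shown that random initial data reach the stable states. Large radii and weak anisotropy remain open.

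---

[1] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[2] T. Ohta and K. Kawasaki, Macromolecules **19**, 2621 (1986).

[3] H. Berestycki, G. Nadin, B. Perthame, and L. Ryzhik, Nonlinearity **22**, 2813 (2009).

[4] A. A. Nepomnyashchy, *Coarsening versus pattern formation*, arXiv:1501.05514.

[5] K. Kawasaki and T. Ohta, Physica A **116**, 573 (1982).

[6] P. Coullet, C. Elphick, and D. Repaux, Phys. Rev. Lett. **58**, 431 (1987).

[7] B. Sandstede and A. Scheel, J. Differential Equations **172**, 134 (2001).

[8] K. Kassner and C. Misbah, *Amplitude equations for systems with long-range interactions*, arXiv:cond-mat/0204577.

[9] F. Barakat, K. Martens, and O. Pierre-Louis, *Nonlinear wavelength selection in surface faceting under electromigration*, arXiv:1203.5982.

[10] M. Khenner, *Surface morphology coarsening in a nonlocal system*, arXiv:1502.06156.

[11] P. Politi and C. Misbah, Phys. Rev. Lett. **92**, 090601 (2004).

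[12] J. Fang and X.-Q. Zhao, Nonlinearity **24**, 3043 (2011).

[13] E. Trofimchuk, M. Pinto, and S. Trofimchuk, *Monotone waves for non-monotone and non-local monostable reaction-diffusion equations*, arXiv:1509.04789.

[14] K. Deimling, *Nonlinear Functional Analysis* (Springer, 1985).

[15] L. D. Landau and E. M. Lifshitz, *Quantum Mechanics*, 3rd ed. (Pergamon, 1977), §23.

[16] J. Prüss, G. Simonett, and R. Zacher, *On convergence of solutions to equilibria for quasilinear parabolic problems*, arXiv:0807.1539.
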